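# A Monotone Transportation Metric for Solutions of the Camassa-Holm Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Bressan and Fonte on the existence, Lipschitz stability and uniqueness of periodic conservative solutions to the Camassa-Holm equation in $H^1$. We parametrize the graph of a solution by the normalized mass $(1+u^2+u_x^2)\,dx$ and compare two graphs in $L^1$. For every conservative solution, this parametrization satisfies a transport equation with Lipschitz velocity. A single Gronwall estimate then gives both stability and uniqueness.

## 1 - Introduction

We study the Camassa-Holm equation [CH] in the nonlocal form
$$u_t+(u^2/2)_x+P_x=0,\tag{1.1}$$
$$P\doteq K*\Big(u^2+\frac{u_x^2}{2}\Big),\qquad K(x)\doteq\tfrac12e^{-|x|}.\tag{1.2}$$
Along smooth solutions, the energy density $w=u^2+u_x^2$ obeys
$$w_t+(uw)_x=(u^3-2uP)_x.\tag{1.3}$$
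When $u_x$ blows up, part of the energy may concentrate on a null set. Conservative solutions are those for which (1.3) continues to hold, with $w$ a measure. They do not depend continuously on their data in the $H^1$ norm, so another distance is needed.

Bressan and Fonte [BF] obtained such a distance by transporting mass between the graphs of $(u,\,2\arctan u_x)$. They estimated it along multi-peakon solutions, followed it through collisions, and passed to the limit. Existence can be proved more directly by solving an O.D.E. in Lagrangian variables [BC], [HR], [Lee]. In those variables Grunert, Holden and Raynaud [GHR] built a Lipschitz metric, by minimizing over relabelings and over finite chains of states. Carrillo, Grunert and Holden [CGH] built one on the real line from pseudo-inverses, at the price of long estimates. Uniqueness has required a separate argument. In [BF] it is reduced to a tangency condition. On the line, Bressan, Chen and Zhang [BCZ] proved it by selecting characteristics and deriving an O.D.E. for $\arctan u_x$ along them.

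Here stability and uniqueness come from the same computation. Let $s$ be the cumulative mass of $(1+u^2+u_x^2)\,dx$, normalized to be $1$ over a period. Write the graph of $u(t,\cdot)$ as $s\mapsto(X,V)(t,s)$. We show that
$$X_t+gX_s=V,\qquad V_t+gV_s=-P_x(t,X),$$
where $X,V,g$ are Lipschitz in $s$. In this variable the energy measure is expressed through $ds$ and $dx$. Consequently $g$ and $P_x$ depend on $(X,V)$ in a Lipschitz way in $L^1$, and no derivative has to be compared. The argument applies to any two conservative solutions, however they were obtained. It uses no characteristics, no equation for $u_x$, and no approximation by special solutions.

Several ingredients are borrowed.

- The coordinate "$x$ plus cumulative energy" is the adapted coordinate of [BCZ], where the Lipschitz bounds on $X,V,g$ also appear. Its periodic normalization is used in [GHR] to choose a representative in each relabeling class. See also [GH] for the Hunter-Saxton equation.
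- Comparing pseudo-inverses by subtracting their transport equations is the strategy of [CGH]. There a different cumulative function is inverted, and a third unknown $P^{1/2}$ is needed.
- The one-sided average in Section 4 adapts a device of Dafermos [D].
- The existence proof is a condensed version of known ones. It combines the system of [HR], [GHR] with the square root variable of Lenells [Len] and Lee [Lee].

What we add is the direct derivation of the transport system from the weak formulation, and the observation that the plain $L^1$ estimate closes.

All functions and measures have period $1$ unless stated otherwise. Norms are taken over one period, and $\|u\|_{H^1}^2=\int_0^1(u^2+u_x^2)\,dx$. The following are Theorems 1–3 of [BF].

**Theorem 1.** *For every $\bar u\in H^1_{\rm per}$ there is a map $t\mapsto u(t)\in H^1_{\rm per}$, defined on $\mathbb R$, with $u(0)=\bar u$ and the following properties. It is Lipschitz continuous into $L^2_{\rm per}$ and continuously differentiable into $L^p_{\rm per}$ for $1\le p<2$. For a.e. $t$ one has*
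$$\frac{d}{dt}u=-uu_x-P_x\quad\text{in }L^2_{\rm per}\ \ (\text{hence in }L^p_{\rm per}),\tag{1.4}$$
$$\|u(t)\|_{H^1}=\|\bar u\|_{H^1}.\tag{1.5}$$

**Theorem 2.** *These solutions can be chosen to form a continuous flow $u(t)=\Phi_t\bar u$. More precisely, there is a distance $J$ on $H^1_{\rm per}$ with*
$$C^{-1}\|u-v\|_{L^1}\le J(u,v)\le C\|u-v\|_{H^1},\tag{1.6}$$
*such that, for all $\bar u,\bar v\in H^1_{\rm per}$ and a.e. $t\in\mathbb R$,*
$$J(\Phi_t\bar u,\bar u)\le C|t|,\qquad J(\Phi_t\bar u,\Phi_t\bar v)\le e^{C|t|}J(\bar u,\bar v).\tag{1.7}$$
*The constant $C$ is uniform on bounded subsets of $H^1_{\rm per}$.*

**Theorem 3.** *The solution $u(t)=\Phi_t\bar u$ has one further property. After a modification on a null set of times, the measures $\mu_t=(u^2+u_x^2)(t,x)\,dx$ depend weakly continuously on $t$ and solve (1.3). It is the only solution with this property and those listed in Theorem 1.*

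Theorem 2 asserts the existence of a distance. The one we exhibit is different from the one in [BF], and has a simpler definition.

Section 2 constructs solutions and Section 3 defines $J$. The transport system is derived in Section 4 and the Gronwall estimate in Section 5. Sections 6 and 7 deduce the theorems. Only textbook analysis is used.

## 2 - Conservative solutions

A **state** is a pair $(u,\mu)$, where $u\in H^1_{\rm per}$ and $\mu$ is a periodic Radon measure with $\mu\ge(u^2+u_x^2)\,dx$. The state is **regular** if equality holds. We identify $H^1_{\rm per}$ with the set of regular states. For any state we set
$$E\doteq\mu([0,1[),\qquad P\doteq\tfrac12K*(\mu+u^2).\tag{2.1}$$
For regular states this agrees with (1.2), and then $P\in C^1$. From now on, $C$ denotes constants which depend only on an upper bound for the energies $E$ involved. In particular
$$\|u\|_{L^\infty}+\|P\|_{L^\infty}+\|P_x\|_{L^\infty}\le C.$$

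A **conservative solution** is a family of states $(u(t),\mu_t)$, $t\in\mathbb R$, such that

1. $u$ is continuous in $(t,x)$, and $t\mapsto\mu_t$ is weakly continuous;
2. the state is regular for a.e. $t$;
3. (1.1) and (1.3), with $w=\mu_t$, hold in the sense of distributions.

For such a solution $P$ is continuous in $(t,x)$. Testing (1.3) with functions of $t$ alone shows that $E$ is constant.

On $[0,1]$, the periodization of $K$ equals
$$k(x)\doteq\frac{e^x+e^{1-x}}{2(e-1)},\qquad\text{with}\quad k''=k,\quad k(0)=k(1),\quad k'(1)-k'(0)=1.$$
Let $Y$ be continuous and nondecreasing, with $Y(s+1)=Y(s)+1$. Let $m=Y_\#(\rho\,ds)$ be the push-forward of a periodic integrable density $\rho\geq0$. Since $Y(s)-Y(r)\in[0,1]$ for $r\in[s-1,s]$, we have
$$(K*m)(Y(s))=\int_{s-1}^s k\big(Y(s)-Y(r)\big)\rho(r)\,dr.\tag{2.2}$$
If $m$ has no atoms, the same formula with $k'$ in place of $k$ gives $(K*m)'(Y(s))$.

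**Lemma 1.** *Every $\bar u\in H^1_{\rm per}$ is the initial state of a conservative solution for which $t\mapsto u_x(t)$ is continuous into $L^p_{\rm per}$, $1\le p<2$.*

**Proof. 1.** Let $E=\|\bar u\|_{H^1}^2$. We look for functions $y,U,H$ of $(t,\xi)$ such that $y-\xi$, $U$ and $H-E\xi$ take values in the Banach algebra $W^{1,1}_{\rm per}$. Set $\rho\doteq\frac12(H_\xi+U^2y_\xi)$ and
$$\hat P(\xi)\doteq\int_{\xi-1}^\xi k\big(y(\xi)-y(\eta)\big)\rho(\eta)\,d\eta,\qquad \hat Q(\xi)\doteq\int_{\xi-1}^\xi k'\big(y(\xi)-y(\eta)\big)\rho(\eta)\,d\eta .$$
These functions are periodic. Since $k$ is a combination of $e^{\pm x}$, the variables separate and we may differentiate:
$$\hat P_\xi=\hat Q\,y_\xi,\qquad \hat Q_\xi=\hat P\,y_\xi-\rho.\tag{2.3}$$
By their definition, $\hat P,\hat Q$ are Lipschitz functions of $(y,U,H)$ on bounded sets, with values in $L^\infty$. By (2.3) the same is true with values in $W^{1,1}_{\rm per}$. Hence the Cauchy problem
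$$y_t=U,\qquad U_t=-\hat Q,\qquad H_t=U^3-2U\hat P,\tag{2.4}$$
$$(y,U,H)(0,\xi)=\Big(\xi,\ \bar u(\xi),\ \int_0^\xi(\bar u^2+\bar u_x^2)\,dx\Big)$$
has a local solution. It can be continued, in both time directions, as long as it stays bounded.

**2.** Put $h\doteq H_\xi-U^2y_\xi$ and $\lambda\doteq U^2-\hat P$. From (2.3) and (2.4) we obtain a linear O.D.E. in $(L^1_{\rm per})^3$:
$$(y_\xi)_t=U_\xi,\qquad (U_\xi)_t=\tfrac12h+\lambda y_\xi,\qquad h_t=2\lambda U_\xi .$$
For each $\xi$, solve
$$a_t=b/2,\qquad b_t=\lambda a,\qquad (a,b)(0,\xi)=(1,\bar u_x(\xi)).\tag{2.5}$$
The fundamental matrix is continuous in $(t,\xi)$, so $|a|+|b|$ is bounded by a multiple of $1+|\bar u_x|$ on compact time intervals. The triple $(a^2,ab,b^2)$ solves the same linear O.D.E. as $(y_\xi,U_\xi,h)$, with the same data. Therefore
$$y_\xi=a^2,\qquad U_\xi=ab,\qquad H_\xi=U^2a^2+b^2.\tag{2.6}$$
In particular $\int_0^1a^2\,d\xi=1$ and $\int_0^1(U^2a^2+b^2)\,d\xi=E$. It follows that $\|U_\xi\|_{L^1}\le\sqrt E$, $\ |U|\le2\sqrt E$ and $|\hat P|+|\hat Q|\le C$. So the $\xi$-derivatives of $y,U,H$ are bounded in $L^1$ and their $t$-derivatives in $L^\infty$. The solution is thus global.

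**3.** By (2.6), $y(t,\cdot)$ is nondecreasing, and $U(t,\cdot)$ is constant on every interval where $y(t,\cdot)$ is. We can therefore define
$$u(t,y(t,\xi))\doteq U(t,\xi),\qquad \mu_t\doteq y(t)_\#(H_\xi\,d\xi).$$
The function $u$ is continuous, because $(t,\xi)\mapsto(t,y)$ is a proper continuous surjection. The measures $\mu_t$ are weakly continuous in $t$. Since $dx=y_\#(a^2d\xi)$, formula (2.2) gives $\hat P=P(t,y)$.

For smooth periodic $\varphi$ we have
$$\Big|\int_0^1u\varphi'\,dx\Big|=\Big|\int_0^1ab\,\varphi(y)\,d\xi\Big|\le\|b\|_{L^2}\|\varphi\|_{L^2}.$$
Hence $u(t)\in H^1_{\rm per}$. The chain rule now gives $u_x(t,y)=b/a$ a.e. on $\{a\ne0\}$, so that
$$(u^2+u_x^2)\,dx=y_\#\big(\mathbf 1_{\{a\neq0\}}H_\xi\,d\xi\big)\le\mu_t .$$
Thus $(u(t),\mu_t)$ is a state, and it is regular whenever $a(t,\cdot)\ne0$ a.e. This is the case at $t=0$. For fixed $\xi$, the solution $(a,b)$ of (2.5) never vanishes, so the zeros of $t\mapsto a(t,\xi)$ are simple, hence isolated. By Fubini's theorem the state is regular for a.e. $t$.

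**4.** Let $\varphi$ be smooth and periodic. Integrating over a period, and using (2.3) and (2.4), we find
$$\frac d{dt}\int\varphi u\,dx=\frac{d}{dt}\int\varphi(y)Uy_\xi\,d\xi=\int\Big[\varphi'(y)U^2y_\xi+\varphi(y)\Big(\frac{U^2}2-\hat P\Big)_\xi\Big]d\xi=\int\varphi'\Big(\frac{u^2}2+P\Big)dx,$$
$$\frac d{dt}\int\varphi\,d\mu_t=\int\Big[\varphi'(y)UH_\xi+\varphi(y)\big(U^3-2U\hat P\big)_\xi\Big]d\xi=\int\varphi'u\,d\mu_t-\int\varphi'(u^3-2uP)\,dx .$$
These are the weak forms of (1.1) and (1.3).

**5.** Let $1<p<2$. Since $u$ is continuous and bounded in $H^1$, the map $t\mapsto u_x(t)$ is weakly continuous in $L^p$. By dominated convergence,
$$\|u_x(t)\|_{L^p}^p=\int_0^1|a|^{2-p}|b|^p\,d\xi$$
is continuous as well. Uniform convexity yields strong continuity in $L^p$, and hence in $L^1$. $\square$

## 3 - A distance functional

Given a state $(u,\mu)$, set
$$M\doteq1+E,\qquad \nu\doteq\frac{dx+\mu}{M}.$$
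A **distribution function** of $\nu$ is a function $F$ with $F(x')-F(x)=\nu(]x,x'])$ for $x<x'$. It is strictly increasing, right continuous, and satisfies $F(x+1)=F(x)+1$. Define
$$X(s)\doteq\min\{x\,;\ F(x)\ge s\},\qquad V(s)\doteq u(X(s)).$$
We call $Z\doteq(X,V)$ a **mass parametrization** of the state. The functions $X(s)-s$ and $V(s)$ are periodic. The only freedom is an additive constant in $F$, which amounts to a translation in $s$.

For $s<s'$ we have $\nu(]X(s),X(s')[)\le s'-s$. Since $M\nu\ge(1+u_x^2)\,dx$, this implies
$$|X(s')-X(s)|\le M(s'-s),\qquad |V(s')-V(s)|\le M(s'-s).\tag{3.1}$$
The inequalities $x<X(s)$ and $F(x)<s$ are equivalent. Therefore
$$Z(F(x))=(x,u(x)),\qquad X_\#\,ds=\nu,\qquad F_\#\,dx=X_s\,ds.\tag{3.2}$$

Let tildes refer to a second state. The same equivalence gives
$$X(s)-\tilde X(s)=\int\big(\mathbf 1_{\{F(x)<s\}}-\mathbf 1_{\{\tilde F(x)<s\}}\big)\,dx.$$
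By Fubini's theorem, if $\varphi\in C_c(\mathbb R)$ and $\psi'=\varphi$, then
$$\int_{\mathbb R}\varphi\,(X-\tilde X)\,ds=\int_{\mathbb R}\big[\psi(\tilde F)-\psi(F)\big]\,dx.\tag{3.3}$$
Moreover
$$\int_0^1|X-\tilde X|\,ds=\int_0^1|F-\tilde F|\,dx,\tag{3.4}$$
since both sides measure the area between the graphs of $F$ and $\tilde F$, modulo the translation by $(1,1)$.

Writing $|Z-\tilde Z|=|X-\tilde X|+|V-\tilde V|$, we define
$$D\doteq|E-\tilde E|+\int_0^1|Z-\tilde Z|\,ds,\qquad J\big((u,\mu),(\tilde u,\tilde\mu)\big)\doteq\inf D.\tag{3.5}$$
The infimum runs over the mass parametrizations of the two states, so in effect over one real shift. The integral in (3.5) is the cost of transporting $\nu$, placed on the graph of $u$, to $\tilde\nu$, placed on the graph of $\tilde u$, by an order preserving plan.

**Lemma 2.** *The functional $J$ is a distance on the set of states, and $\|u-\tilde u\|_{L^1}\le CJ$. For regular states one also has $J\le C\|u-\tilde u\|_{H^1}$.*

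**Proof. 1.** By (3.1) and (3.2),
$$|u(x)-\tilde u(x)|=\big|V(F(x))-\tilde V(\tilde F(x))\big|\le|V-\tilde V|(F(x))+\tilde M\,|F(x)-\tilde F(x)|.$$
Integrate over a period, using $F_\#dx\le M\,ds$ and (3.4). This gives $\|u-\tilde u\|_{L^1}\le CD$, and we take the infimum.

**2.** Symmetry is clear. The triangle inequality holds because $D$ is unchanged when both parametrizations are translated by the same amount. If $J=0$, then $E=\tilde E$, and $u=\tilde u$ by step 1. By (3.4), $F-\tilde F$ is constant, so $\mu=\tilde\mu$.

**3.** For regular states choose $F(x)=M^{-1}\int_0^x(1+u^2+u_x^2)\,dx'$, and likewise $\tilde F$. Then
$$|E-\tilde E|+\|F-\tilde F\|_{L^\infty}+\|u-\tilde u\|_{L^\infty}\le C\|u-\tilde u\|_{H^1}.$$
Every $s$ has the form $F(x)$, and by (3.2)
$$Z(s)-\tilde Z(s)=\big(0,\ u(x)-\tilde u(x)\big)+\tilde Z(\tilde F(x))-\tilde Z(F(x)).$$
The upper bound now follows from (3.1). $\square$

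On $H^1_{\rm per}$, the distance $J$ induces the usual topology. Indeed, $J(u_n,u)\to0$ gives convergence in $L^1$ together with convergence of the $H^1$ norms.

## 4 - Continuity in time

For a conservative solution we write
$$G\doteq\frac{u+u^3-2uP}{M}.$$

**Lemma 3.** *Let $(u(t),\mu_t)$ be a conservative solution. Any mass parametrization of its initial state extends to a map $Z=(X,V)(t,s)$, Lipschitz continuous with constant $C$, such that $Z(t,\cdot)$ is a mass parametrization of $(u(t),\mu_t)$ for every $t$. Moreover, for a.e. $(t,s)$,*
$$X_t+gX_s=V,\qquad V_t+gV_s=-Q,\tag{4.1}$$
*where $g\doteq G(t,X)$ and $Q\doteq P_x(t,X)$. One has $|g|+|g_s|\le C$.*

**Proof. 1.** For a.e. $t$, the measure $\nu_t$ has density $f\doteq(1+u^2+u_x^2)/M$. Equation (1.3) can be written as
$$\partial_t\nu=S_x,\qquad S\doteq G-uf\in L^\infty(\mathbb R;L^1_{\rm per}).$$
Starting from the given distribution function $F(0,\cdot)$, set
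$$F(t,x)\doteq F(0,x)+\int_0^tS(\tau,x)\,d\tau .$$
By weak continuity, $\partial_xF(t,\cdot)=\nu_t$ for every $t$. Hence $F(t,\cdot)$ agrees a.e. with a distribution function of $\nu_t$. Let $Z(t,\cdot)$ be the corresponding parametrization. By (3.1), both $V$ and $P(t,X)$ are bounded and Lipschitz in $s$. This proves the bounds on $g$.

**2.** For a.e. $x$, the map $t\mapsto F(t,x)$ is absolutely continuous. Also, $F(t,x)-x$ is bounded for bounded $t$. For $\varphi\in C_c(\mathbb R)$, identity (3.3) and the chain rule thus give
$$\int\varphi(s)\big[X(t',s)-X(t,s)\big]ds=\int_t^{t'}\!\!\int\varphi(F)\,(uf-G)\,dx\,d\tau=\int_t^{t'}\!\!\int\varphi(s)\,(V-gX_s)\,ds\,d\tau .$$
In the last equality we used (3.2) at regular times, where $F(\tau,X(\tau,s))=s$. Since $|V-gX_s|\le C$, the function $X$ is Lipschitz in $t$ and satisfies the first equation in (4.1).

**3.** For $0<\varepsilon<1$ consider the average
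$$u^\varepsilon(t,x)\doteq\frac1\varepsilon\int_x^{x+\varepsilon}u(t,x')\,dx'.$$
The flux $u^2/2+P$ in (1.1) is continuous. Therefore $u^\varepsilon$ is $C^1$ in $(t,x)$, and
$$R^\varepsilon\doteq u^\varepsilon_t+u\,u^\varepsilon_x=-\frac{[u(t,x+\varepsilon)-u(t,x)]^2}{2\varepsilon}-\frac{P(t,x+\varepsilon)-P(t,x)}{\varepsilon}.$$
The first quotient is at most $\frac12\int_x^{x+\varepsilon}u_x^2\,dx'$. Hence $|R^\varepsilon|\le C$, and at each regular time $R^\varepsilon\to-P_x$ for *every* $x$, as $\varepsilon\to0$.

The function $V^\varepsilon\doteq u^\varepsilon(t,X)$ is locally Lipschitz. By step 2 and the chain rule,
$$V^\varepsilon_t+gV^\varepsilon_s=R^\varepsilon(t,X).$$
As $\varepsilon\to0$, the right hand side converges boundedly a.e. to $-Q$, while $V^\varepsilon\to V$ locally uniformly. Writing $gV^\varepsilon_s=(gV^\varepsilon)_s-g_sV^\varepsilon$, we can pass to the limit in distributions and obtain $V_t=-gV_s-Q$. This is bounded by $C$, so the continuous function $V$ is Lipschitz in $t$ as well. $\square$

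## 5 - Continuity with respect to the initial data

**Lemma 4.** *Any two conservative solutions satisfy, for all $t,\tau\in\mathbb R$,*
$$J\big((u(t),\mu_t),(u(\tau),\mu_\tau)\big)\le C|t-\tau|,\tag{5.1}$$
$$J\big((u(t),\mu_t),(\tilde u(t),\tilde\mu_t)\big)\le e^{C|t-\tau|}\,J\big((u(\tau),\mu_\tau),(\tilde u(\tau),\tilde\mu_\tau)\big).\tag{5.2}$$

**Proof. 1.** By translation in time we may take $\tau=0$. Choose any mass parametrizations of the two initial states and extend them by Lemma 3. Estimate (5.1) follows from the Lipschitz continuity of $Z$ in $t$. Let $D(t)$ be the quantity (3.5) computed with $Z(t,\cdot)$ and $\tilde Z(t,\cdot)$. It is a Lipschitz function of $t$.

**2.** Fix a time at which both states are regular. We have $\mu=M\nu-dx$, $\ K*1=1$ and $\nu=X_\#ds$. Hence (2.1) and (2.2) yield
$$2P(X(s))=M\int_{s-1}^sk\big(X(s)-X(r)\big)\,dr+(K*u^2)(X(s))-1,$$
$$2Q(s)=M\int_{s-1}^sk'\big(X(s)-X(r)\big)\,dr+(K'*u^2)(X(s)).$$
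We compare these with the same formulas for the second solution, using the following facts.

- The constants satisfy $|M-\tilde M|\le D$.
- The functions $k,k'$ are bounded and Lipschitz on $[0,1]$.
- The functions $K*u^2$ and $K'*u^2$ are Lipschitz with constant $C$, because $(K'*u^2)'=K*u^2-u^2$.
- Replacing $u$ by $\tilde u$ changes these two convolutions uniformly by at most $C\|u-\tilde u\|_{L^1}$. By Lemma 2, this is at most $CD$.

With $\Delta\doteq Z-\tilde Z$, and recalling that $Mg=V+V^3-2V\,P(X)$, we conclude that for every $s$
$$|P(X)-\tilde P(\tilde X)|+|Q-\tilde Q|+|g-\tilde g|\le C\big(|\Delta|+D\big).\tag{5.3}$$

**3.** Subtracting the equations (4.1) for the two solutions gives
$$\Delta_t+g\Delta_s=\big(V-\tilde V,\ \tilde Q-Q\big)+(\tilde g-g)\tilde Z_s .$$
By (3.1) and (5.3), the Lipschitz function $|\Delta|$ satisfies
$$\big|\,\partial_t|\Delta|+g\,\partial_s|\Delta|\,\big|\le C\big(|\Delta|+D\big)\qquad\text{a.e.}$$
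Both $\Delta$ and $g$ are periodic in $s$, and the two energies are constant. Integrating by parts over a period, we get for a.e. $t$
$$|D'(t)|\le\int_0^1|g_s|\,|\Delta|\,ds+CD(t)\le CD(t).$$
Therefore the left hand side of (5.2) is at most $D(t)\le e^{C|t|}D(0)$. Taking the infimum over the initial parametrizations proves (5.2). $\square$

## 6 - Proof of the main theorems

**Proof of Theorem 1.** Take the solution given by Lemma 1. At every regular time, (1.5) holds and (2.1) coincides with (1.2). By (1.1), for all $t,t'$ we have
$$u(t')-u(t)=-\int_t^{t'}(uu_x+P_x)\,d\tau .\tag{6.1}$$
The integrand is bounded in $L^2$. We claim that it is continuous in $L^p$ for $1\le p<2$. For $uu_x$ this follows from Lemma 1. The function $P_x=\frac12K'*(\mu_t+u^2)$ is uniformly bounded. If $t_n\to t$, weak continuity gives $P_x(t_n,x)\to P_x(t,x)$ at every $x$ which is not an atom of $\mu_t$. Dominated convergence proves the claim.

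Hence $u$ is continuously differentiable into $L^p$. The integrand in (6.1) is also weakly continuous in $L^2$, so (6.1) holds as a Bochner integral in $L^2$. This gives the Lipschitz continuity into $L^2$ and, by Lebesgue's differentiation theorem, identity (1.4). $\square$

**Proof of Theorem 2.** Let $\Phi_t\bar u\doteq u(t)$ be the same solution, and restrict $J$ to regular states. Lemma 2 gives (1.6). Lemma 4 gives (1.7) at all times when both states are regular, hence for a.e. $t$.

By (5.2), a conservative solution is determined by its state at any one time. Consider the set of all states visited by the solutions of Lemma 1, which contains $H^1_{\rm per}$. On this set the evolution is therefore a one-parameter group, continuous with respect to $J$ by Lemma 4. In particular, $\Phi_{t+\tau}\bar u=\Phi_t\Phi_\tau\bar u$ for every $t$ and every regular time $\tau$. $\square$

## 7 - Uniqueness

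**Proof of Theorem 3.** The solution of Lemma 1 has the additional property by construction. Let $\tilde u$, with measures $\tilde\mu_t$, be any solution with the properties in Theorems 1 and 3. By Lemma 4, it suffices to check that it is a conservative solution whose initial state is the regular state $\bar u$.

By (1.5) and continuity in $L^2$, we have $\|\tilde u(t)\|_{H^1}\le\|\bar u\|_{H^1}$ for every $t$. The inequality $\|v\|_{L^\infty}^2\le C\|v\|_{L^2}\|v\|_{H^1}$ then shows that $\tilde u$ is continuous in $(t,x)$. Lipschitz continuity in $L^2$ and (1.4) imply (1.1) in distributions, while (1.3) holds by assumption.

Any time $t$ is a limit of times at which $\tilde\mu$ has density $\tilde u^2+\tilde u_x^2$ and (1.5) holds. Weak continuity of $\tilde\mu$ and weak lower semicontinuity of the local energy give
$$\tilde\mu_t\ge(\tilde u^2+\tilde u_x^2)(t,x)\,dx,\qquad\tilde\mu_t([0,1[)=\|\bar u\|_{H^1}^2 .$$
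So $(\tilde u(t),\tilde\mu_t)$ is a state for every $t$. At $t=0$ the two measures in the inequality have the same mass, hence they are equal and the initial state is $\bar u$. Estimate (5.2) now yields $\tilde u(t)=\Phi_t\bar u$ for all $t\in\mathbb R$. $\square$
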